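# A short proof of the Häggström–Hirscher theorem on water transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place independent uniform water levels on the vertices of an infinite connected quasi-transitive graph, and let neighbours share water in any order. Häggström and Hirscher proved that the supremum of the levels achievable at a given vertex is almost surely 1, except on the path ℤ, where it is random. We give a short self-contained proof. The main new step is an explicit upper bound on interval sums in ℤ that is preserved by every move. It replaces the theory of the dual "sharing a drink" process on which the original proof rests.

## 1. Introduction

Let $G=(V,E)$ be a connected, locally finite, simple graph with a target vertex $v$. A *profile* is a bounded function $\zeta:V\to\mathbb R$. A *move* chooses an edge $\{x,y\}$ and a number $\mu\in(0,\frac12]$, and replaces the levels $\zeta(x)$ and $\zeta(y)$ by

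$$(1-\mu)\zeta(x)+\mu\zeta(y)\qquad\text{and}\qquad(1-\mu)\zeta(y)+\mu\zeta(x).$$

Let $\kappa(\zeta)$ be the supremum of the levels at $v$ obtainable from $\zeta$ by a finite, possibly empty, sequence of moves.

Throughout, $\eta$ is the random profile with i.i.d. uniform levels in $[0,1]$. The function $\kappa$ is a supremum of continuous functions on the product space $[0,1]^V$, so $\kappa(\eta)$ is a random variable. A graph is *quasi-transitive* if its automorphism group has finitely many vertex orbits.

**Theorem.** *Let $G$ be infinite and quasi-transitive.*

*(a) If $G$ is the two-sided infinite path $\mathbb Z$, then $\frac12<\kappa(\eta)<1$ almost surely, and the law of $\kappa(\eta)$ has support $[\frac12,1]$.*

*(b) Otherwise, $\kappa(\eta)=1$ almost surely.*

This is the main theorem of Häggström and Hirscher [7, Theorem 3.1], with one small addition: their statement asserts only that the support contains $\frac12$ and $1$.

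### Previous work

The proof in [7] is built on Häggström's "sharing a drink" (SAD) process [6], which is dual to water transport.

For (a), it imports two results from [6]. With positive probability, all intervals containing $v$ have average within $\varepsilon$ of $\frac12$ [6, Lemma 4.3]. On that event, the level at $v$ always stays within $6\varepsilon$ of $\frac12$ [6, Lemma 6.3]. The second result carries the difficulty. It rests on duality, on the unimodality of SAD profiles, and on the theorem that a SAD profile is at most $1/(d+1)$ at distance $d$ from its source. A tail-event argument, again using duality, then gives $\kappa(\eta)<1$.

For (b), the proof runs the SAD process along a ray with many extra neighbours. It controls the resulting random series by $L^2$ martingale convergence.

Gollin et al. [5] later found a short proof of the $1/(d+1)$ bound on all graphs (see also [4]), which simplifies one ingredient. The later papers [10, 11] on water transport concern finite graphs. I know of no proof of the theorem other than that of [7].

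### What is new

- **A direct invariant on ℤ (Lemma 2).** One second derivative and one convex combination replace duality, unimodality, the $1/(d+1)$ bound and the $6\varepsilon$ lemma.
- **One estimate for both upper bounds (Lemma 3).** A union bound, followed by pointwise comparison of profiles, gives both $\kappa(\eta)<1$ and the full support. The flat-vertex lemma and the tail-event argument are not needed.
- **One expectation for (b) (Lemma 4).** We run the strategy of [7] forwards in time and take the mean of a product. This removes the dual process and the martingale.

The idea of that strategy and the choice of ray come from [7]. Lemma 1 is a variant of the energy argument of [6, 7]. All of these are proved in full below.

The method of Lemma 2 has precedents. Gollin et al. [5] also propagate a family of inequalities for sums over sets, in their case for water from a single source. Bounding increments by a function of both endpoints is a discrete form of Kruzhkov's doubling of variables [9, 1]. Separately concave majorants are familiar from Burkholder's work on martingales [2].

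We use König's lemma and two textbook facts from probability.

- **Hoeffding's inequality** [8, Theorem 2]. If $S$ is a sum of at most $n$ independent mean-zero variables with values in $[-\frac12,\frac12]$, then $\mathbb P(S>s)\le e^{-2s^2/n}$ for $s>0$.
- **Oscillation** (see [3, Theorem 4.1.2]; also used in [7]). A random walk with i.i.d. symmetric nondegenerate steps almost surely takes a positive value.

## 2. Two basic properties

Moves are linear, preserve order and fix constant profiles. Hence, for constants $\alpha\in\mathbb R$ and $\beta\ge0$,

$$\zeta\le\alpha+\beta\zeta'\quad\Longrightarrow\quad\kappa(\zeta)\le\alpha+\beta\kappa(\zeta').\tag{1}$$

In particular, $\kappa$ is monotone and is continuous in the supremum norm.

To *level* a finite connected set $A\subset V$ means to replace all levels in $A$ by their mean.

**Lemma 1.** *Levelling does not increase $\kappa$. Hence any level obtained at $v$ from $\zeta$ by finitely many levellings is at most $\kappa(\zeta)$.*

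*Proof.* Consider the profiles $\zeta'$ that agree with $\zeta$ outside $A$, have the same sum on $A$, and satisfy $\kappa(\zeta')\le\kappa(\zeta)$. They form a nonempty closed subset of $\mathbb R^A$. Moves inside $A$ preserve this subset, because a move cannot increase $\kappa$.

Take an element of least Euclidean norm. It is constant on $A$, since averaging two unequal neighbours would reduce the norm. So it is the levelled profile. ∎

## 3. The path ℤ

By translation, take $v=1$. For a profile $\zeta$ and integers $a\le b$, put

$$S_\zeta(a,b)=\sum_{a<u\le b}\Big(\zeta(u)-\tfrac12\Big),\qquad F(a,b)=(a^2+b^2)^{1/3}+6\,(b-a)^{2/3}.$$

The first term of $F$ grows faster than the fluctuations of a random walk. The second term makes $F$ concave in each variable.

**Lemma 2.** *Let $\varepsilon>0$. If $S_\zeta(a,b)\le\varepsilon F(a,b)$ for all integers $a\le b$, then the same holds after any move. Consequently $\kappa(\zeta)\le\frac12+7\varepsilon$.*

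*Proof.* For real $a<b$, write $q=a^2+b^2>0$. Since $(b-a)^2\le 2q$, we have $(b-a)^{4/3}\le2q^{2/3}$. Therefore

$$\frac{\partial^2F}{\partial b^2}=\frac23\,q^{-2/3}-\frac89\,b^2q^{-5/3}-\frac43\,(b-a)^{-4/3}\le0 .$$

As $F$ is continuous and $F(a,b)=F(-b,-a)$, it is concave in each variable separately on the closed half-plane $a\le b$.

A move on the edge $\{k,k+1\}$ adds $\mu\big(\zeta(k+1)-\zeta(k)\big)$ to the level at $k$ and subtracts it from the level at $k+1$. It changes $S_\zeta(a,b)$ only if $(a,b]$ contains exactly one of these two vertices. In that case the new value is

$$
\begin{aligned}
&\mu S_\zeta(a,b-1)+(1-2\mu)S_\zeta(a,b)+\mu S_\zeta(a,b+1)&&\text{if }a<b=k,\\
&\mu S_\zeta(a-1,b)+(1-2\mu)S_\zeta(a,b)+\mu S_\zeta(a+1,b)&&\text{if }k=a<b.
\end{aligned}
$$

All pairs shown lie in the half-plane, and the weights are nonnegative because $\mu\le\frac12$. By the hypothesis and concavity, the new value is at most $\varepsilon F(a,b)$.

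Thus every profile $\zeta'$ reachable from $\zeta$ satisfies $\zeta'(1)-\frac12=S_{\zeta'}(0,1)\le\varepsilon F(0,1)=7\varepsilon$. ∎

For $N\ge1$, let $\eta_N$ be the profile equal to $\frac12$ on $[-N,N]$ and to $\eta$ elsewhere.

**Lemma 3.** *For every $\varepsilon>0$, we have $\mathbb P\big(\kappa(\eta_N)\le\frac12+7\varepsilon\big)\to1$ as $N\to\infty$.*

*Proof.* Let $a<b$ be integers and let $m=\max(|a|,|b|)$. If $m\le N$, then $S_{\eta_N}(a,b)=0$. In any case $F(a,b)\ge m^{2/3}$ and $b-a\le2m$, so Hoeffding's inequality gives

$$\mathbb P\big(S_{\eta_N}(a,b)>\varepsilon F(a,b)\big)\le e^{-\varepsilon^2m^{1/3}}.$$

At most $8m$ pairs have a given value of $m$. By Lemma 2,

$$\mathbb P\big(\kappa(\eta_N)>\tfrac12+7\varepsilon\big)\le\sum_{m>N}8m\,e^{-\varepsilon^2m^{1/3}},$$

which is the tail of a convergent series. ∎

**Proof of Theorem (a).**

*Lower bound.* The symmetric random walk $S_\eta(0,n)$ is almost surely positive for some $n\ge1$. Levelling $\{1,\dots,n\}$ shows, by Lemma 1, that $\kappa(\eta)>\frac12$.

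*Upper bound.* Let $M=\max_{|u|\le N}\eta(u)$, so that $M<1$ almost surely. At every vertex, $\eta\le M+(1-M)\eta_N$. Hence (1) gives

$$1-\kappa(\eta)\ge(1-M)\big(1-\kappa(\eta_N)\big).$$

So $\mathbb P(\kappa(\eta)<1)\ge\mathbb P(\kappa(\eta_N)<1)$, and the right side tends to $1$ by Lemma 3.

*Support.* Fix $t\in[\frac12,1]$ and $\varepsilon\in(0,\frac12)$. By Lemma 3, choose $N$ such that the event $\{\kappa(\eta_N)\le\frac12+7\varepsilon\}$ has positive probability. The event that $t-\varepsilon\le\eta(u)\le t$ for all $|u|\le N$ is independent of it and also has positive probability. When both occur, $\eta\le(t-\frac12)+\eta_N$, so (1) gives

$$t-\varepsilon\le\eta(1)\le\kappa(\eta)\le t+7\varepsilon .$$

As $\varepsilon$ is arbitrarily small, $t$ lies in the support. ∎

## 4. All other quasi-transitive graphs

The next lemma does not require quasi-transitivity.

**Lemma 4.** *Let $A_1\subseteq A_2\subseteq\cdots$ be finite connected sets containing $v$. Let $u_1,u_2,\dots$ be distinct vertices outside $\bigcup_jA_j$ such that $u_j$ has a neighbour in $A_j$. If $\sum_j1/(|A_j|+1)=\infty$, then $\kappa(\eta)=1$ almost surely.*

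*Proof.* Fix $t\in(0,1)$ and $n\ge1$, and let $Y_j$ be the indicator of $\{\eta(u_j)\ge t\}$. Lower $\eta$ to the profile that equals $tY_j$ at each $u_j$ and $0$ elsewhere. Then, for $j=n,n-1,\dots,1$ in this order, level $A_j\cup\{u_j\}$ if $Y_j=1$, and do nothing if $Y_j=0$.

Just before step $j$, the vertex $u_j$ is untouched. Since the sets are nested, all vertices of $A_j$ have a common level $h$, which starts at $0$. Step $j$ multiplies $t-h$ by $1-Y_j/(|A_j|+1)$. By monotonicity and Lemma 1,

$$\kappa(\eta)\ge t-t\prod_{j=1}^n\Big(1-\frac{Y_j}{|A_j|+1}\Big).$$

The $Y_j$ are independent with mean $1-t$, so

$$\mathbb E\,\kappa(\eta)\ge t-t\prod_{j=1}^n\Big(1-\frac{1-t}{|A_j|+1}\Big).$$

The product tends to $0$ as $n\to\infty$, because the series diverges. Letting $t\to1$ gives $\mathbb E\,\kappa(\eta)\ge1$. Since $\kappa(\eta)\le1$, the lemma follows. ∎

**Proof of Theorem (b).** An infinite connected graph with all degrees at most $2$ is either $\mathbb Z$ or the one-sided path, and the latter is not quasi-transitive. So $G$ has a *branch vertex*, meaning a vertex of degree at least $3$. The distance to the nearest branch vertex is constant on each orbit, so it is bounded by some integer $r$.

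By König's lemma there is a geodesic ray $v=x_0,x_1,x_2,\dots$, that is, one with $d(x_i,x_k)=|i-k|$. Any $2r+1$ consecutive vertices among $x_1,x_2,\dots$ include a branch vertex. Otherwise they would form the whole ball of radius $r$ around the middle one, contradicting the choice of $r$.

Put $L=2r+3$. For each $j\ge1$, choose a branch vertex $x_{i_j}$ with $L(j-1)<i_j\le Lj-2$. Since the ray is geodesic, $x_{i_j}$ has a neighbour $u_j$ off the ray. The $u_j$ are distinct, because the $x_{i_j}$ are at mutual distance at least $3$. The sets $A_j=\{x_0,\dots,x_{i_j}\}$ satisfy $|A_j|+1\le Lj$, so Lemma 4 applies. ∎

**Remark.** Lemma 4 also gives the other theorem of [7], Theorem 3.3, which states that $\kappa(\eta)=1$ almost surely whenever $G$ contains a *neighbour-rich half-line*. This is a ray $v_1,v_2,\dots$ together with distinct vertices $u_j$ off the ray, where $u_j$ is adjacent to $v_{f(j)}$, the function $f$ is increasing, and $\sum_j1/f(j)=\infty$. Let $Q$ be the vertex set of a path from $v$ to $v_1$. Discard the finitely many $j$ with $u_j\in Q$, and apply Lemma 4 with $A_j=Q\cup\{v_1,\dots,v_{f(j)}\}$.

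## References

1. B. Andrews and J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, arXiv:1306.1278.
2. D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984), 647–702.
3. R. Durrett, *Probability: Theory and Examples*, 4th ed., Cambridge University Press, 2010.
4. N. Gantert and T. Vilkas, *The averaging process on infinite graphs*, arXiv:2408.06859.
5. J. P. Gollin, K. Hendrey, H. Huang, T. Huynh, B. Mohar, S. Oum, N. Yang, W.-H. Yu and X. Zhu, *Sharing tea on a graph*, arXiv:2405.15353.
6. O. Häggström, *A pairwise averaging procedure with application to consensus formation in the Deffuant model*, Acta Appl. Math. 119 (2012), 185–201.
7. O. Häggström and T. Hirscher, *Water transport on infinite graphs*, Random Structures Algorithms 54 (2019), 515–527. Numbering follows arXiv:1803.05907.
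8. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
9. S. N. Kruzhkov, *Nonlinear parabolic equations with two independent variables*, Trudy Moskov. Mat. Obshch. 16 (1967), 329–346.
10. T. Tao and B. Yang, *A uniform bound on optimal strategy length in water transport problem*, arXiv:2609.30932.
11. T. Vilkas, *Water transport on finite graphs*, arXiv:2501.16911.
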